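\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}\newcommand{\PP}{\mathcal P}
\newcommand{\Mod}{\operatorname{Mod}}\newcommand{\MS}{\operatorname{SS}}
\newcommand{\RHom}{R\mathcal{H}om}\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Moduli spaces of spherical metrics]{$L^2$-Betti numbers of moduli spaces of spherical metrics with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space of all solutions of the curvature equation
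\[
\Delta u+e^u=2K+4\pi\sum_{j=1}^n(\theta_j-1)\delta_{p_j}
\]
as the pointed Riemann surface of genus $g$ varies. For all $g$, $n$ and all non-resonant angles, we express its $L^2$-Betti numbers with respect to the mapping class group through the Morse homology of the equation on one fixed surface. For one singularity, the only nonzero $L^2$-Betti number lies in the middle degree and equals $\binom{k+2g-1}{k}^2|\zeta(1-2g)|$, where $k$ is the integer part of $\mathrm{Area}/4\pi$. For several singularities, nonzero $L^2$-Betti numbers can occur in several degrees, even when the Euler characteristic vanishes.

The proof treats the associated linear ODEs with unitary monodromy as an embedded exact Lagrangian submanifold. Its behaviour at infinity is controlled by the reality of monodromy traces around vanishing cycles.
\end{abstract}
\maketitle

\section{Introduction}

Fix integers $g\ge0$ and $n\ge1$ with $N:=3g-3+n\ge1$, and a vector $\theta\in\R_{>0}^n$. We write $\theta_I=\sum_{j\in I}\theta_j$. Let $X$ be a compact Riemann surface of genus $g$ with distinct marked points $P=\{p_1,\dots,p_n\}$ and a smooth conformal metric of curvature $K$. Our subject is the curvature equation
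\begin{equation}\label{mean}
\Delta u+e^u=2K+4\pi\sum_{j=1}^n(\theta_j-1)\delta_{p_j}\quad\text{on }X.
\end{equation}
Multiplying the background metric by $\frac12e^u$ gives a \emph{spherical metric}, i.e.\ a metric of curvature $1$ with cone angle $2\pi\theta_j$ at $p_j$. Its area is $4\pi r$, where
\[
r:=1-g+\tfrac12\sum_j(\theta_j-1).
\]
We always assume that $r>0$ and that $\theta$ is \emph{non-resonant}:
\begin{equation}\label{NR}
\textstyle\sum_j\epsilon_j\theta_j\notin\Z\quad\text{for all }\epsilon\in\{0,\pm1\}^n\setminus\{0\}.
\end{equation}
These vectors form an open dense set. For $n=1$ the condition is $\theta\notin\Z$.

The solutions of \eqref{mean} depend delicately on $(X,P)$, as Lin and Wang \cite{LW} discovered for tori. For $g=n=1$, Chen and Lin \cite{CL} used linear ODEs with unitary monodromy to prove that rectangular tori carry no solution when $\theta$ is odd. Chen and Zhang \cite{CZ} then counted the solutions on rectangular tori for all other $\theta$, and odd $\theta$ on arbitrary tori is treated in \cite{CL2,CWW}. On a general surface the Leray--Schauder degree $d(\theta)$ is known \cite{CCL}, but solutions are created and destroyed as $(X,P)$ moves. This leads to the following problem.

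\medskip\noindent\textbf{Problem.} \emph{Describe the topology of the space of all solutions of \eqref{mean} on all pointed surfaces $(X,P)$.}\medskip

Let $\mathcal T$ be the Teichm\"uller space, $\Mod$ the pure mapping class group, and $\mathcal M_{g,n}=\mathcal T/\Mod$. Let $\mathcal T(\theta)$ be the space of pairs formed by a point of $\mathcal T$ and a solution of \eqref{mean}. The space in the Problem is $\mathcal{MS}_{g,n}(\theta)=\mathcal T(\theta)/\Mod$. Mondello and Panov \cite{MP} proved that it is an orbifold of real dimension $2N$, proper over $\mathcal M_{g,n}$, and that it can have many components. For one singularity on a torus there is a complete answer.

\medskip\noindent\textbf{Theorem A.} \cite[Theorem A]{EMP} \emph{Let $\theta\in(2m-1,2m+1)$ with $m\ge1$. Then $\mathcal{MS}_{1,1}(\theta)$ is a connected surface of genus $\lfloor(m^2-6m+12)/12\rfloor$ with $m$ punctures, and its orbifold Euler characteristic is $-m^2/12$.}\medskip

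Its proof cuts a torus into two congruent triangles. For $N\ge2$ we know of no computation of the homology for generic angles, except where the solution is unique, as in \cite{LT}.

We compute the $L^2$-Betti numbers $b_i^{(2)}(\theta)$ of the $\Mod$-space $\mathcal T(\theta)$. They are the growth rates of the Betti numbers of finite covers of $\mathcal{MS}_{g,n}(\theta)$. To be precise, fix a torsion-free subgroup $\Gamma\subset\Mod$ of finite index such that the Deligne--Mumford compactification $\overline M$ of $M:=\mathcal T/\Gamma$ is smooth and carries a family of stable curves \cite{Lo,BP}. For $g=0$ take $\Gamma=\Mod$. If $\Gamma_\nu$ is a decreasing sequence of normal subgroups of finite index in $\Gamma$ with trivial intersection, then
\begin{equation}\label{approx}
b_i^{(2)}(\theta)=\lim_{\nu\to\infty}\frac{\dim H_i(\mathcal T(\theta)/\Gamma_\nu;\C)}{[\Mod:\Gamma_\nu]}.
\end{equation}

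Solutions on a fixed surface are the critical points of a functional $J$ on $\HH=H^1(X)/\R$; see \eqref{J}. We call $V^j:=H^j(\HH,\{J<-R\};\C)$, for $R$ large, the \emph{Morse cohomology} of \eqref{mean}. Its dimensions $\beta_j$ are finite and depend only on $g$ and $\theta$, and $\sum(-1)^j\beta_j=d(\theta)$. Here is our main result. The symbol $\chi$ denotes the orbifold Euler characteristic.

\begin{theorem}\label{main}
For every non-resonant $\theta$ and every $i$,
\[
b_i^{(2)}(\theta)=|\chi(\mathcal M_{g,n})|\sum_j\beta_j\,\beta_{j+i-N}.
\]
\end{theorem}

The next theorem makes this formula explicit in two ranges.

\begin{theorem}\label{morse}
{\rm(1)} If $\theta_j>r$ for all $j$ and $k=\lfloor r\rfloor$, then $\beta_{2k}=\binom{k+2g+n-2}{k}$ and all other $\beta_i$ vanish.

{\rm(2)} If $r<1$ and $\theta_1=\min_j\theta_j$, then
\[
\beta_i=\#\{I\subset\{2,\dots,n\}:\ |I|=i,\ \theta_I<r<\theta_I+\theta_1\}.
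\]
\end{theorem}

The hypothesis of (1) always holds for $n=1$. Since $\chi(\mathcal M_{g,1})=\zeta(1-2g)$ by \cite{HZ}, we obtain the following result in every genus.

\begin{corollary}\label{one}
Let $n=1$, let $\theta>2g-1$ be a non-integer, and put $k=\lfloor(\theta+1-2g)/2\rfloor$. Then
\[
b^{(2)}_{3g-2}(\theta)=\binom{k+2g-1}{k}^2|\zeta(1-2g)|,\qquad b_i^{(2)}(\theta)=0\ \text{ for }i\ne3g-2.
\]
\end{corollary}

\begin{remark}
For $g=1$ this gives $m^2/12$, in agreement with Theorem A. Concentration in the middle degree fails in general. Let $\theta$ be non-resonant and close to $(\frac15,\frac15,\frac15,\frac25,2g+3)$. Then $r\approx\frac12$ and $\beta_1=\beta_2=1$, while the other $\beta_i$ vanish. So the $L^2$-Betti numbers in degrees $N-1,N,N+1$ are $1,2,1$ times $|\chi(\mathcal M_{g,5})|$, although the degree and the Euler characteristic are both zero.
\end{remark}

Theorem \ref{main} follows from an isomorphism of cohomology groups. Put $L:=\mathcal T(\theta)/\Gamma$. At a boundary point of $\overline M$ with $l$ nodes, the local fundamental group of $M$ is a subgroup $\Z^l\subset\Gamma$ generated by powers of Dehn twists. We call a $\C[\Gamma]$-module $E$ \emph{admissible} if, for all these subgroups, every nonzero element of $\C[\Z^l]$ acts invertibly on $E$. We regard $E$ as a local system on $M$ and on $L$.

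\begin{theorem}\label{comparison}
There is a complex of sheaves $\V$ on $M$, whose cohomology sheaves are local systems with fibres $V^j$, such that
\[
H^*_c(L;E)\cong H^*_c(M;\V^\vee\otimes\V\otimes E)
\]
for every admissible $E$. The isomorphism is natural in $E$.
\end{theorem}

On the sphere this also bounds each ordinary Betti number.

\begin{corollary}\label{sphere}
$\dim H_i(\mathcal{MS}_{0,n}(\theta);\C)\ge(n-3)!\sum_j\beta_j\beta_{j+i-N}$ for all $i$.
\end{corollary}

The trivial module is not admissible, and we do not determine the ordinary Betti numbers. Resonant angles, in particular the integral ones of \cite{CL}, are not covered.

We now describe the proof and its sources. The Liouville action generates the accessory parameters; this is Polyakov's conjecture, proved for hyperbolic cone spheres by Takhtajan and Zograf \cite{TZ}. Its spherical version makes $L$ an embedded exact Lagrangian over $M$. For a \emph{compact} exact Lagrangian in a cotangent bundle, an isomorphism like that of Theorem \ref{comparison} is due to Fukaya--Seidel--Smith \cite{FSS} and Nadler \cite{Na}. We follow the sheaf-theoretic approach of Tamarkin \cite{Ta} and Guillermou \cite{Gu}. In the compact case that method forces $\sum\beta_j=1$, which is false here, so the ends of $L$ cannot be ignored. The main new step is to show that admissible coefficients do not see them. It rests on an estimate for two spherical metrics on the same degenerating surface (Theorem \ref{angular}).

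Section \ref{s2} passes from the PDE to the Lagrangian $L$, and Section \ref{s3} studies $L$ near the boundary. Theorem \ref{comparison} is proved in Section \ref{s4} and applied in Section \ref{s5}. The proof of Theorem \ref{morse} is postponed to Section \ref{s6}. Appendix \ref{app} states the results that we use from sheaf theory, o-minimality and $L^2$-theory.

\section{From PDE to a Lagrangian submanifold}\label{s2}

Write a spherical metric locally as $\frac12e^u|dz|^2$, so that $\Delta u+e^u=0$ off $P$. As in \cite[Section 2]{CL}, consider
\begin{equation}\label{ode}
y''=I_uy,\qquad I_u:=-\tfrac12\big(u_{zz}-\tfrac12u_z^2\big).
\end{equation}
The projective connection $I_u$ is holomorphic off $P$, and equals $\frac{\theta_j^2-1}{4z^2}+O(\frac1z)$ at $p_j$. If $\mathbf y$ is a fundamental system with Wronskian $1$, then
\begin{equation}\label{herm}
e^{-u/2}=\mathbf y^*\,\Xi\,\mathbf y,
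\end{equation}
where $\Xi$ is a positive Hermitian matrix of determinant $\frac18$, invariant under the monodromy. (The monodromy is defined up to sign.) Conversely, if a connection with these poles preserves such a $\Xi$, then \eqref{herm} solves \eqref{mean}.

Suppose that a Fuchsian equation on a compact surface, with exponent differences $\alpha_1,\dots,\alpha_s$, has reducible monodromy. Multiplying the local multipliers at the common fixed point gives
\begin{equation}\label{red}
\textstyle\sum\pm\alpha_i\in\Z\quad\text{for some choice of signs.}
\end{equation}
By \eqref{NR}, the monodromy of \eqref{ode} is therefore irreducible, and $\Xi$ is unique.

Let $\PP\to M$ be the affine bundle of projective connections with the above poles. We have just seen that \emph{$L$ is the subset of $\PP$ where the monodromy is unitary}. Two points in a fibre of $\PP$ differ by a quadratic differential $Q$ with at most simple poles. We identify $Q$ with the real covector
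\begin{equation}\label{pair}
\mu\mapsto-16\operatorname{Re}\int\mu Q\,dx\,dy
\end{equation}
on Beltrami differentials.

Choose a smooth family of conformal reference metrics $g_m$, $m\in M$, each equal to $|z|^{2\theta_j-2}$ times a smooth metric near $p_j$. Their curvature forms $K_m\,dA$ are smooth, with integral $4\pi r$. Put
\begin{equation}\label{J}
J(m,v)=A(m,v)+2\int K_mv\,dA-8\pi r\log\int e^v\,dA,\qquad A=\tfrac12\int|\nabla v|^2dA.
\end{equation}
The critical points of $J_m=J(m,\cdot)$ on $\HH$ correspond to the spherical metrics proportional to $e^vg_m$. Let $S:L\to\R$ be the critical value. Changing $g_m$ translates $v$ and adds a smooth function of $m$ to $J$. So the difference of the values of $S$ at two points of a fibre is intrinsic.

Over a small ball $U\subset M$ we use the following family on a fixed smooth surface:
\[
g_m=e^{\varphi}\,\frac{|dz+\mu_m\,d\bar z|^2}{1-|\mu_m|^2},
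\]
where $\mu_m$ is smooth, linear in $m$, and zero near $P$. Then $dA$ is independent of $m$, the function $J$ is real analytic on $U\times\HH$, and $|\partial_mJ|+|\partial_mA|\le C(1+A)$. By the Moser--Trudinger inequality \cite{Tr}, $\nabla_vJ$ is the identity plus a compact map.

The critical points of $J+\lambda A$ solve a mean field equation with parameter $8\pi r/(1+\lambda)$. The compactness theorem of \cite{BT,BM} bounds such solutions in $\HH$, uniformly in compact families of data, as long as this parameter avoids the numbers $8\pi(i+\theta_I)$ with $i\in\Z_{\ge0}$. By \eqref{NR}, $2(r-\theta_I)\notin\Z$ for all $I$. Hence there is $\eps_0>0$ such that
\begin{equation}\label{cpt}
\text{the critical points of $J_m+\lambda A$ are bounded for $m\in\overline U$, $0\le\lambda\le\eps_0$.}
\end{equation}
In particular $L\to M$ is proper.

\begin{lemma}\label{lag}
The map $(m,v)\mapsto(m,\xi)$, $\xi=\partial_mJ$, embeds $L|_U$ as a closed real analytic Lagrangian submanifold of $T^*U$, on which $dS=\xi\,dm$. For two solutions over $m$ we have $\xi'-\xi=I_{u'}-I_u$. The manifold $L$ is orientable, and the nondegenerate solutions are dense in it.
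\end{lemma}

\begin{proof}
At a given $m$, write $g_m=e^\varphi|dz|^2$ and $u=v+\varphi$. A variation of $m$ changes the metric by the traceless tensor $\dot g=e^\varphi(\bar\mu\,dz^2+\mu\,d\bar z^2)$, and the curvature by $\frac12\operatorname{div}\operatorname{div}\dot g$. Hence
\begin{equation}\label{var}
\partial_mJ=\int\big\langle\dot g,\nabla^2v-\tfrac12dv\otimes dv\big\rangle dA=-16\operatorname{Re}\int\mu\,(I_u-I_\varphi)\,dx\,dy.
\end{equation}
So our map is the inclusion $L\subset\PP$ followed by a fibrewise affine identification $\PP|_U\cong T^*U$. In particular it is injective.

An element of the kernel of the Hessian of $J_m$ is represented by a function $w\in H^1$ with $\Delta w+e^uw=0$. Then $Q_w=w_{zz}-u_zw_z$ is holomorphic off $P$. Since $w$ is H\"older continuous, rescaled interior estimates give $Q_w=o(|z|^{-2})$ at $P$, so the poles are at most simple. Suppose $\partial_m\partial_vJ(w)=0$. Then $Q_w=0$ by \eqref{var}. The real function $f=we^{-u/2}$ now satisfies $f_{zz}=I_uf$, so it is a monodromy invariant Hermitian form in $\mathbf y$. By irreducibility, $w$ is constant, i.e.\ zero in $\HH$.

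It follows that $0$ is a regular value of $\partial_vJ$ and that our map is an immersion of a $2N$-manifold. Being proper and injective, it is an embedding. The identity $dS=\xi\,dm$ is the chain rule. As the regular zero set of a compact perturbation of the identity, $L$ inherits an orientation from $M$.

A solution is nondegenerate exactly when $L\to M$ has rank $2N$ there. If these points were not dense, the projection would have constant smaller rank on an open set. Being Lagrangian, that set would locally be a piece of a translated conormal bundle, and would contain a line segment in a fibre. Since $L$ is closed and analytic, it would contain the whole line. This contradicts properness.
\end{proof}

In place of the Palais--Smale condition we use a vector field in the manner of Lucia \cite{Lu}.

\begin{lemma}\label{field}
Off the set $L|_U$ of critical points, there is a locally Lipschitz vertical vector field $W$ on $U\times\HH$ such that $WJ=-1$, and $WA\le1/\eps_0$ when $A$ is large. It is bounded on bounded sets at positive distance from the critical points.
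\end{lemma}

\begin{proof}
Take gradients for the Dirichlet product of $g_m$, and put $G=\nabla_vJ$. Let $G_1$ be the point of least norm on the segment $[G,G+\eps_0v]$. Its product with either endpoint is at least $|G_1|^2$. By \eqref{cpt} and the compactness of $G-v$, the norm $|G_1|$ has a positive lower bound on each bounded set outside a fixed ball. Use a cutoff function of $A$ to interpolate between $G$ on that ball and $G_1$ far away. Call the result $G_0$, and put $W=-G_0/\langle G_0,G\rangle$. For large $A$ we get $W(J+\eps_0A)\le0$.
\end{proof}

Thus forward trajectories of $W$ stay bounded in finite time, and the usual deformation and handle theorems of Morse theory hold for $J_m$.

\section{Unitary monodromy on degenerating surfaces}\label{s3}

Fix $x\in\overline M\setminus M$, and let $X_0$ be the corresponding stable curve, with $l$ nodes. Take coordinates $(q_1,\dots,q_l,s)$ on a small polydisc $B$ centred at $x$, so that the $e$-th neck is $zw=q_e^{a_e}$ with $a_e\in\Z_{>0}$. Put $B^\circ=B\cap M$.

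The bundle $\PP$ extends to a holomorphic affine bundle $\overline\PP\to\overline M$. Its points are the connections which on each neck read
\begin{equation}\label{neck}
(z\partial_z)^2y=p(z,w)\,y
\end{equation}
in the coordinate $\log z$, with $p$ holomorphic. Local sections exist because $H^1(\omega^2(P))=0$ on stable curves. The model vector bundle is the logarithmic cotangent bundle of $\overline M$. After choosing a section over $B$, we write the points of $\overline\PP$ as $(m,\xi)$, where $\xi\in\C^N$ stands for the covector
\[
\operatorname{Re}\Big(\sum_{e\le l}\xi_e\frac{dq_e}{q_e}+\sum_i\xi_{l+i}\,ds_i\Big).
\]
By the plumbing formula (see \cite{Wo}), the section can be chosen so that $p(0,0)=\kappa_e\xi_e$ on $\{q_e=0\}$, with a \emph{real} constant $\kappa_e\ne0$. It is real because a real change of $\log q_e$ has a real Beltrami coefficient in the coordinate $\log z$.

The trace $T_e$ of the monodromy of \eqref{neck} around the neck is holomorphic on $\overline\PP|_B$. Computing it on $\{q_e=0\}$ gives
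\begin{equation}\label{trace}
T_e=2\cos\big(2\pi\sqrt{\kappa_e\xi_e}\big)+q_e\cdot(\text{holomorphic}).
\end{equation}
On $L$ we have $T_e\in[-2,2]$. So at a limit point of $L$ over $x$, the exponent differences $\alpha_e=2\sqrt{\kappa_e\xi_e}$ are real.

\begin{lemma}\label{bounded}
$L$ is relatively compact in $\overline\PP$.
\end{lemma}

\begin{proof}
Consider solutions $u_\nu$ over $m_\nu\to x$. Take a holomorphic section $\eta$ of a high power $\omega(P)^{\otimes a}$ over $B$ which vanishes identically on no component of $X_0$. The function $w_\nu=u_\nu-\frac2a\log|\eta|$ is globally defined, and $\Delta w_\nu$ is a measure of bounded total variation. Testing it against truncations of $w_\nu$ gives
\[
\int_{\{b<w_\nu<b+t\}}|\nabla w_\nu|^2\le Ct\qquad(b\in\R,\ t>0).
\]
In each component of $X_0$ choose a coordinate disc avoiding the nodes, $P$ and the zeros of $\eta$. Transport it to nearby fibres, and let $b_\nu$ be a median of $w_\nu$ on it. The $L^4$ Sobolev--Poincar\'e inequality, applied to the truncations, shows that the set $\{|w_\nu-b_\nu|>t\}$ has area at most $Ct^{-2}$ in this disc. So $u_\nu-b_\nu$ is bounded in $L^1$ there.

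Pass to a subsequence and to a smaller disc on which $\int e^{u_\nu}\le2\pi$. By \cite[Corollary 3]{BrM}, $u_\nu$ is locally bounded above. Interior estimates then bound $\nabla u_\nu$, and next $\nabla^2u_\nu$. Thus $I_{u_\nu}$ is bounded on a disc in each component. A section of $\omega^2(P)$ on $X_0$ vanishing on all these discs is zero, so $\xi$ is bounded along the subsequence.
\end{proof}

\begin{lemma}\label{noninteger}
At every limit point of $L$ over $x$, some $\alpha_e$ is not an integer.
\end{lemma}

\begin{proof}
Suppose all $\alpha_e$ are integers, and take solutions $u_\nu$ converging to this point. On a component $Y$ of $X_0$, the normalized fundamental systems converge away from the special points. Let $\Xi_\nu$ be the matrices in \eqref{herm}.

If $\Xi_\nu$ is unbounded, then a subsequence of $\Xi_\nu/|\Xi_\nu|$ tends to an invariant form of rank one. The limit equation on $Y$ is then reducible, so $Y$ contains no marked point, by \eqref{red} and \eqref{NR}. Otherwise a subsequence of $u_\nu$ converges to a spherical metric of finite area on the punctured surface $Y$, and we call $Y$ \emph{thick}. After passing to a subsequence, all marked points lie on thick components.

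Near a node of a thick component use cylinder coordinates, with $t\to+\infty$ at the node. The circle mean $\bar u(t)$ of the limit is concave, and $\int^\infty e^{\bar u}dt<\infty$ by Jensen's inequality. Hence $\bar u'<0$ on some circle. Truncate the thick components along these circles and remove them from $X_{m_\nu}$. The remaining compact surface $Z$ is nonempty and contains no cone point, and $\chi(Z)\le0$ by stability. For large $\nu$, each of its boundary circles has total geodesic curvature $-\pi\bar u_\nu'>0$. The Gauss--Bonnet formula gives $\operatorname{Area}(Z)<0$, which is absurd.
\end{proof}

The following estimate says that the difference of two solutions has almost no component along one of the twists. It is essential that it stays valid when the two solutions are arbitrarily close.

\begin{theorem}\label{angular}
After shrinking $B$, there is $C$ such that any $(m,\xi),(m,\xi')\in L$ with $m\in B^\circ$ satisfy
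\[
\min_{e\le l}|\operatorname{Im}(\xi_e'-\xi_e)|\le C\,\max_{e\le l}|q_e|^{1/2}\,|\xi'-\xi|.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{bounded} it suffices to prove this along sequences with $m\to x$ for which $\xi$ and $\xi'$ converge. The entire function $f(p)=2\cos(2\pi\sqrt p)$ has only simple critical points, and $f^{-1}[-2,2]=[0,\infty)$. So \eqref{trace} gives $|\operatorname{Im}\xi_e|\le C|q_e|^{1/2}$ on $L$. This settles the case of distinct limits.

If the limits agree, choose $e$ with $\alpha_e\notin\Z$ by Lemma \ref{noninteger}. Then $f$ has a local inverse near $\alpha_e^2/4$, which is real on the real axis. Near the limit point, the holomorphic function $f^{-1}\circ T_e$ has the form $\kappa_e\xi_e+q_eh(m,\xi)$ with $h$ holomorphic, and it is real on $L$. Subtracting its values at the two points gives $|\operatorname{Im}(\xi'_e-\xi_e)|\le C|q_e||\xi'-\xi|$.
\end{proof}

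\emph{Definable} will refer to the o-minimal structure of Theorem C in the appendix.

\begin{lemma}\label{definable}
After shrinking $B$, the set $L|_{B^\circ}$ is definable, and so is the function $S(m,\xi')-S(m,\xi)$ on $(L\times_ML)|_{B^\circ}$. Moreover, $L$ has the homotopy type of a finite complex.
\end{lemma}

\begin{proof}
By Lemma \ref{bounded} we may work near one limit point $b_0$ of $L$ over $x$. Write \eqref{neck} as
\[
DY=\mathsf A(z,w,b)Y,\qquad D=z\partial_z-w\partial_w,\qquad\mathsf A=\begin{pmatrix}0&1\\p&0\end{pmatrix},
\]
with $\mathsf A$ holomorphic in $(z,w)$ and in $b\in\overline\PP$. Let $\Sigma$ be the semisimple part of $\mathsf A_0=\mathsf A(0,0,b_0)$. Its eigenvalues are $\pm\alpha_e/2$.

We put this system in Poincar\'e--Dulac normal form. In the Banach algebra of absolutely convergent matrix series on a small bidisc, let $\Pi$ be the spectral projection onto $\ker(D-\operatorname{ad}\Sigma)$. The eigenvalues of $D-\operatorname{ad}\Sigma$ lie in the discrete set $\Z+\{0,\pm\alpha_e\}$. So $D-\operatorname{ad}\mathsf A_0$ has a bounded inverse on $\ker\Pi$, with a bound independent of the bidisc. The contraction principle solves
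\[
(D-\operatorname{ad}\mathsf A_0)\mathsf G+\mathsf A_1=(\mathsf A-\mathsf A_0)(1+\mathsf G)-\mathsf G\mathsf A_1
\]
for small $\mathsf G\in\ker\Pi$ and $\mathsf A_1\in\operatorname{im}\Pi$, holomorphically in $b$. The gauge $1+\mathsf G$ turns $\mathsf A$ into $\mathsf A_0+\mathsf A_1$. The matrix $\mathsf R=z^{-\Sigma}(\mathsf A_0+\mathsf A_1)z^{\Sigma}-\Sigma$ is a power series in $zw$, hence a holomorphic function of $b$ on the neck. A fundamental matrix is
\[
(1+\mathsf G)\,z^\Sigma z^{\mathsf R}.
\]

Either $\mathsf R$ commutes with $\Sigma$, or $e^{2\pi i\Sigma}=\pm1$. In both cases unitary monodromy forces the eigenvalues of $\mathsf R$ to be real. Restrict to the definable set where this holds for every neck. Transport across a neck, along a path with bounded $\arg z$, then involves only restricted analytic functions and the real exponential and logarithm. Transport outside the necks is holomorphic in $b$. So generators of the monodromy are definable on this set. Preserving a positive Hermitian form is a first-order condition, so $L|_{B^\circ}$ is definable.

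On each $C^1$ cell of $(L\times_ML)|_{B^\circ}$, the difference of the values of $S$ has the definable differential $(\xi'-\xi)\,dm$. It is therefore definable by Theorem C. Finally, finitely many charts cover $\overline M$, so the triangulation theorem applies to $L$.
\end{proof}

\section{The generating sheaf and the comparison theorem}\label{s4}

The spaces $\HH$ form a topological bundle over $M$. Let $\varpi$ be the projection of its product with $\R_t$ to $M\times\R$, and define
\[
\F:=R\varpi_*R\Gamma_{\{J\ge t\}}\C .
\]
For open $\Omega\subset U\times\R$ this means $H^*(\Omega;\F)=H^*(\Omega\times\HH,\{J<t\})$. In particular,
\begin{equation}\label{box}
H^*(U\times(t_1,t_2);\F)=H^*(U\times\HH,\{J<t_2\}).
\end{equation}
By Lemma \ref{lag}, the set
\[
\Lambda=\{(m,S(m,\xi);\,\sigma(dt-\xi)):\ (m,\xi)\in L,\ \sigma>0\}
\]
is a conic Lagrangian submanifold, diffeomorphic to $L\times\R_{>0}$. In this formula $\xi=\partial_mJ$. Notation from sheaf theory is recalled in Appendix \ref{app}.

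\begin{lemma}\label{sheaf}
The complex $\F$ is simple along $\Lambda$, and $\MS(\F)=\Lambda$ off the zero section. It is constructible in the local analytic models. It vanishes where $t$ is above all critical values of $J_m$. Where $t$ is below them, it is the pull-back of a locally constant complex $\V$ on $M$ with stalk cohomology $V^*$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the microsupport.} Let $y_0=(m_0,t_0)$, and let $\psi(m,t)$ be smooth with $\psi(y_0)=0$ and $0\ne d\psi(y_0)\notin\Lambda$. Put $O=\{J<t\}\cup\{\psi<0\}$. We must show that
\begin{equation}\label{test}
\varinjlim_{\Omega\ni y_0}H^*(\Omega\times\HH,O)=0.
\end{equation}
Let $Z$ be the compact set of critical points of $J_{m_0}$ at level $t_0$. On $\{y_0\}\times Z$ the covector $d(J-t)=\xi-dt$ is not a negative multiple of $d\psi$. So near this set there is a bounded horizontal field $Y$ with $Y\psi\le-1$ and $Y(J-t)<0$. Away from it, take
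\begin{equation}\label{Y}
Y=Y_0+C(1+A)\,\chi_0(J-t)\,W.
\end{equation}
Here $Y_0$ is a constant horizontal vector with $Y_0\psi\le-1$, the constant $C$ is large, and $\chi_0$ is a narrow cutoff with $\chi_0(0)=1$.

Patch these fields over a small $\Omega$. The result satisfies $Y\psi\le-1$ everywhere, $Y(J-t)<0$ on $\{J=t\}$, and $YA\le C'(1+A)$. It is bounded on bounded sets, and its horizontal part is bounded. So its forward flow exists while the base point stays in $\Omega$, and it preserves $O$. For a smaller $\Omega'$ it pushes $\Omega'\times\HH$ into $O$. This proves \eqref{test}.

\textbf{Step 2: the stalks.} Let $t_0$ be a regular value of $J_{m_0}$. Move the base point linearly to $y_0$, and add the vertical term of \eqref{Y} multiplied by the speed. This retracts $\{J<t\}$ onto its fibre over $y_0$. Hence
\[
H^*(\F_{y_0})=H^*(\HH,\{J_{m_0}<t_0\}).
\]
The critical set of $J_{m_0}$ is compact and analytic, so there are finitely many critical values. By \eqref{box}, the stalk at a critical value equals the stalk just above it.

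The sublevels above all critical values are homotopy equivalent to their union $\HH$, so $\F=0$ there. Below all critical values, $\F$ is locally constant by Step 1. This defines $\V$. By Sard's theorem, $J_m$ has finitely many critical points, all nondegenerate, for generic $m$. Their indices are locally bounded in $m$. Since $\F$ is locally constant near regular values, all stalks are finite dimensional and $\F$ is locally bounded. Constructibility follows from Theorem B(1).

\textbf{Step 3: simplicity.} Distinct sheets of $L$ have distinct differentials $dS$. So for generic $m$ the critical values are distinct as well. By Lemma \ref{lag}, every component of $L$ has a point over such an $m$. The microstalk there is $H^*(\{J_m<S+\delta\},\{J_m<S-\delta\})$, which is one dimensional. Now apply Theorem B(3).
\end{proof}

Let $\pi:M\times\R\to M$ be the projection. By \eqref{box}, $R\pi_*\F=0$, and the restriction of $\F$ to a closed vertical half-line $[t,\infty)$ is acyclic. The first fact and Verdier duality give the first formula below. The second fact gives the other:
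\begin{equation}\label{push}
R\pi_!D'\F=0,\qquad R\pi_!\F\cong\V[-1].
\end{equation}

Let $\pi_1,\pi_2:M\times\R^2\to M\times\R$ be the two projections, and put $\mathsf d(m,t_1,t_2)=(m,c)$ with $c=t_2-t_1$. Define
\[
\mathcal K:=\pi_1^{-1}D'\F\otimes\pi_2^{-1}\F\cong\RHom(\pi_1^{-1}\F,\pi_2^{-1}\F),\qquad\G:=R\mathsf d_!\mathcal K.
\]
The isomorphism holds by Theorem B(2), because $dt_1$ and $dt_2$ are independent.

Along the fibres of $\mathsf d$, the complex $\mathcal K$ is zero at one end and locally constant at the other, locally uniformly in $(m,c)$. A closed half-line has no compactly supported cohomology. So, locally in $(m,c)$, we may replace $\mathcal K$ by $\mathcal K_{\{t_1>-C\}}$, on whose support $\mathsf d$ is proper. It follows that $\G$ is constructible and that, off the zero section,
\begin{equation}\label{ssG}
\MS(\G)\subset\big\{(m,S'-S;\ \sigma(dc-(\xi'-\xi))):\ (m,\xi),(m,\xi')\in L,\ \sigma>0\big\}.
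\end{equation}
Here $S'=S(m,\xi')$. For the inclusion $\iota$ of $\{c=0\}$, base change gives
\begin{equation}\label{diag}
\iota^{-1}\G\cong R\pi_!(D'\F\otimes\F),\qquad\iota^!\G\cong R\pi_!\RHom(\F,\F)[-1].
\end{equation}
By \eqref{push}, $\G$ is zero near $c=-\infty$ and is the pull-back of $\V^\vee\otimes\V[-1]$ near $c=+\infty$.

The next lemma is where admissibility is used. Its proof is modelled on Milnor's fibration theorem. In the chart $B$ of Section \ref{s3}, put
\[
\rho=|s|^2+\sum_e|q_e|^{1/2},\qquad\tau=-\sum_e\log|q_e|,\qquad\phi=\sum_e\arg q_e\in S^1.
\]
Write $\G_c$ for the restriction of $\G$ to $M\times\{c\}$.

\begin{lemma}\label{boundary}
Let $E$ be admissible and $c_0\in[-\infty,\infty]$. For each small $\eps>0$, and all real $c\neq c_0$ close enough to $c_0$ in terms of $\eps$,
\[
R\Gamma_c\big(B^\circ\cap\{\rho\le\eps\};\ \G_c\otimes E\big)=0.
\]
\end{lemma}

\begin{proof}
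We treat one side of $c_0$ at a time. Write $c=c_0\pm\gamma$, or $c=\pm1/\gamma$ if $c_0$ is infinite. Call a set of triples $(\eps,c,T)$ \emph{large} if it contains a set
\[
\{0<\eps<\eps_1,\quad0<\gamma<\gamma_1(\eps),\quad T>T_1(\eps,\gamma)\}
\]
with $\gamma_1,T_1$ positive, continuous and definable. Finite intersections of large sets are large. By cell decomposition, every definable set or its complement is large.

\textbf{Step 1.} Call $(\eps,c,T)$ \emph{bad} if the right-hand side of \eqref{ssG} contains a covector
\begin{equation}\label{bad}
d\phi+a\,d\rho+b\,d\tau+\sigma\,dc
\end{equation}
at a point $(m,c)$ with $\rho\le\eps$ and $\tau\le T$, where $a=0$ unless $\rho=\eps$, and $b=0$ unless $\tau=T$. The bad set is definable by Lemma \ref{definable}. We claim that its complement is large.

If not, we can choose $m,\xi,\xi',a,b,\sigma$ as definable $C^1$ functions on a large open set. We may assume that each of the equalities $\rho=\eps$ and $\tau=T$ holds everywhere or nowhere on it. We may also assume that the arguments $\arg q_e\in[0,2\pi)$ are $C^1$ there. Let $\psi$ be their sum.

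Since $d(S'-S)=(\xi'-\xi)\,dm$, the covector \eqref{bad} pulls back to zero. Hence
\[
a\in\{0,-\partial_\eps\psi\},\qquad b\in\{0,-\partial_T\psi\}.
\]
A large set contains half-lines in the $T$-direction, and segments of arbitrarily large logarithmic length in the $\eps$-direction. Since $\psi$ is bounded, none of the four sets $\{\pm\partial_T\psi>1\}$ and $\{\pm\eps\partial_\eps\psi>1\}$ is large. So $|a|\le1/\eps$ and $|b|\le1$ on a large set.

In the logarithmic frame we have $|d\rho|\le C\sqrt\eps$. Thus the covector $\eta=d\phi+a\,d\rho+b\,d\tau$ satisfies $|\eta|\le C/\sqrt\eps$, while $|\operatorname{Im}\eta_e|=1$ for every $e\le l$. But $\eta=-\sigma(\xi'-\xi)$, and $|q_e|^{1/2}\le\eps$. Theorem \ref{angular} gives $1\le C\sqrt\eps$, a contradiction.

\textbf{Step 2.} Let $z_1,\dots,z_l$ be the generators of $\pi_1(B^\circ)$. By admissibility, $E$ is a vector space over $\Bbbk=\C(z_1,\dots,z_l)$. So $E|_{B^\circ}$ is a direct sum of copies of the tautological rank one local system $\mathcal E$ over $\Bbbk$. Since $R\Gamma_c$ commutes with direct sums, it suffices to treat $\mathcal E$. We write
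\[
\mathcal E=\mathcal E_0\otimes_{\Bbbk_0}\phi^{-1}\mathcal E_1,\qquad\Bbbk_0=\C(z_2/z_1,\dots,z_l/z_1),
\]
where $\mathcal E_0$ has rank one over $\Bbbk_0$, and $\mathcal E_1$ is the rank one system on $S^1$ with monodromy $z_1$.

Push forward $(\G\otimes\mathcal E_0)\boxtimes\C_{[0,\infty)\times(0,\infty)}$ by the map
\[
(m,c,y_1,y_2)\mapsto(\eps,c,T,\phi)=(\rho+y_1,\ c,\ \tau+y_2,\ \phi).
\]
Over small $\eps$, this map is proper on the support. Over an open set of triples that are not bad, Theorem B(2) shows that no covector in the microsupport of the direct image has a nonzero $d\phi$-component. So, for such a triple,
\[
R\phi_!\big((\G_c\otimes\mathcal E_0)|_{\{\rho\le\eps,\ \tau<T\}}\big)
\]
has locally constant cohomology sheaves on $S^1$. They have finite rank over $\Bbbk_0$, by constructibility. If $\mathsf M$ is the monodromy of one of them, then $1-z_1\mathsf M$ is invertible, because $z_1$ is transcendental over $\Bbbk_0$. Therefore $R\Gamma_c(\{\rho\le\eps,\tau<T\};\G_c\otimes\mathcal E)=0$. Taking the direct limit as $T\to\infty$ finishes the proof.
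\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Extend $\G\otimes E$ to $M\times[-\infty,\infty]$ so that it is locally constant near $c=\pm\infty$. Then extend it by zero to a complex $\overline\G$ on $\overline M\times[-\infty,\infty]$. Let $\mathcal Q$ be the direct image of $\overline\G$ under the proper projection to $[-\infty,\infty]$. Thus
\[
\mathcal Q_{-\infty}=0,\qquad\mathcal Q_{+\infty}=R\Gamma_c(M;\V^\vee\otimes\V\otimes E)[-1].
\]

First let $x\in\overline M\setminus M$. The stalk of $\overline\G$ at $(x,c_0)$ is zero. The sets $\{\rho\le\eps\}$ form a basis of compact neighbourhoods of $x$. So, by Lemma \ref{boundary} and proper base change, the stalks of $R\Gamma_{\{c>c_0\}}\overline\G$ and $R\Gamma_{\{c<c_0\}}\overline\G$ at $(x,c_0)$ are zero too. Hence the local cohomology of $\overline\G$ with supports in $\{c\le c_0\}$, in $\{c\ge c_0\}$ or in $\{c=c_0\}$ vanishes at $(x,c_0)$.

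Next consider points of $M$. By \eqref{ssG}, $-dc$ never lies in $\MS(\G)$. The covector $dc$ lies there only if $\xi'=\xi$. \emph{Since $L$ is embedded}, this forces $c=0$.

Combining the two cases, we see that $\mathcal Q$ is constant on $[-\infty,0)$ and on $[0,\infty]$. Therefore $\mathcal Q_0\cong\mathcal Q_{+\infty}$ and $R\Gamma_{\{0\}}\mathcal Q\cong\mathcal Q_{-\infty}[-1]=0$. Since $\iota^!\overline\G$ vanishes on $\overline M\setminus M$, formula \eqref{diag} turns these two statements into
\begin{align*}
R\Gamma_c(M\times\R;D'\F\otimes\F\otimes E)&\cong R\Gamma_c(M;\V^\vee\otimes\V\otimes E)[-1],\\
R\Gamma_c(M\times\R;\RHom(\F,\F)\otimes E)&=0.
\end{align*}
By Lemma \ref{sheaf} and Theorem B(3), there is a distinguished triangle
\[
D'\F\otimes\F\to\RHom(\F,\F)\to Rf_*\C_L\xrightarrow{+1},
\]
where $f=(m,S):L\to M\times\R$ is proper. Tensoring with $E$ and applying $R\Gamma_c$ gives the theorem. Every map used is natural in $E$.
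\end{proof}

\section{Application to Betti numbers}\label{s5}

\begin{proof}[Proof of Theorem \ref{main} and of \eqref{approx}]
Take $E=\mathcal U(\Gamma)$, the algebra of operators affiliated with the von Neumann algebra of $\Gamma$. A nonzero Laurent polynomial is nonzero almost everywhere on the torus. So it is invertible in $\mathcal U(\Z^l)\subset\mathcal U(\Gamma)$, and $E$ is admissible. By naturality, the isomorphism of Theorem \ref{comparison} respects the right $\mathcal U(\Gamma)$-action.

The $q$-th cohomology sheaf $\mathcal W^q$ of $\V^\vee\otimes\V$ is a local system of rank $\sum_j\beta_j\beta_{j+q}$. By Theorem D and Poincar\'e duality, $H^p_c(M;\mathcal W^q\otimes E)$ has von Neumann dimension $|\chi(M)|\operatorname{rank}\mathcal W^q$ for $p=N$, and $0$ otherwise. The hypercohomology spectral sequence gives
\[
\dim H_c^{N+q}(L;E)=|\chi(M)|\sum_j\beta_j\beta_{j+q}.
\]
The right-hand side is even in $q$. Apply Poincar\'e duality on $L$ and divide by $[\Mod:\Gamma]$. Formula \eqref{approx} is L\"uck's approximation theorem \cite[Chapter 13]{Lk}, which applies because $L$ has finite homotopy type.
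\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
Here $M=\mathcal M_{0,n}$. Let $E$ be the fraction field of $\C[H_1(M;\Z)]$. The coordinates $q_e$ can be taken to be cross-ratios, which are invertible on $M$. So each $\Z^l$ injects into $H_1(M;\Z)$, and $E$ is admissible.

For a local system $\mathcal W$ of finite rank, $\mathcal W\otimes E$ is acyclic on every $B^\circ$. So its cohomology on $M$ agrees with its compactly supported cohomology. Since $M$ is affine, both are concentrated in degree $N$, where the dimension is $|\chi(M)|\operatorname{rank}\mathcal W=(n-3)!\operatorname{rank}\mathcal W$. As above, $\dim_EH_i(L;E)$ equals the claimed lower bound. Specializing a finite free chain complex to the trivial character can only increase its Betti numbers.
\end{proof}

\section{Homology of the low sublevel sets}\label{s6}

Here we prove Theorem \ref{morse}. The answer is suggested by the barycenter spaces of \cite{BDM,CM}, which give lower bounds for the homology, and by Malchiodi's theorem \cite{Ma} for the equation without sources. We also need upper bounds.

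\subsection{}
Fix $(X,P)$ and a smooth metric with distance $d$. After translating $v$ and adding a constant,
\[
J(v)=\tfrac12\int|\nabla v|^2-8\pi r\log\int e^v\,d\nu
\]
on functions of mean zero, where the density of $\nu$ is comparable to $\prod_jd(\cdot,p_j)^{2\theta_j-2}$. For probability measures $\mu=f\nu$ with $f\in L^2(\nu)$, put
\[
\mathcal L(v,\mu)=\frac1{16\pi r}\int|\nabla v|^2-\int v\,d\mu+\int f\log f\,d\nu.
\]
This is convex in each variable. Its minimum over $\mu$ is $J(v)/8\pi r$, attained at the measure $\mu_v$ proportional to $e^v\nu$. Its minimum over $v$ is attained at some $v_\mu$ and equals
\[
\Phi(\mu)=\int f\log f\,d\nu-2r\iint\log\frac1{d(y,y')}\,d\mu\,d\mu+O(1).
\]
Linear homotopies show that $v\mapsto\mu_v$ and $\mu\mapsto v_\mu$ are inverse homotopy equivalences between corresponding sublevels. So $\beta_{i+1}=\dim\widetilde H_i(\{\Phi<-R\})$ for all large $R$, and each class can be represented in an arbitrarily low sublevel.

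We use the improved Moser--Trudinger inequality \cite{ChLi,CM} in the following form. Give $p_j$ the weight $\min(1,\theta_j)$ and other points the weight $1$. If $D_i$ are small disjoint closed discs whose centres have total weight $w$, then
\[
(16\pi w-\delta)\min_i\log\int_{D_i}e^v\,d\nu\le\int|\nabla v|^2+C_\delta .
\]
Consequently, for a compact subsurface $\Omega\subset X$:

\smallskip\noindent$(*)$ \emph{If $\frac12\int|\nabla v|^2-8\pi r\log\int_\Omega e^v\,d\nu\to-\infty$, then every weak limit of the normalized measures $1_\Omega e^v\nu$ has support of total weight less than $r$.}\smallskip

Fix a smooth nonincreasing function $b$ with $b=1$ on $[0,1]$ and $b=0$ on $[2,\infty)$. For $\lambda\ge0$ and a small radius $a$, define the \emph{contraction} $\mathsf T_\lambda(y)=e^{-\lambda b(|y|/a)}y$ in normal coordinates at a point $x$. Put $\vartheta=\theta_j$ if $x=p_j$, and $\vartheta=1$ if $x$ stays away from $P$.

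\begin{lemma}\label{contract}
If $\mu(B_a(x))\ge\kappa>\vartheta/r$, then $\Phi(\mathsf T_{\lambda*}\mu)\le\Phi(\mu)+C-c\lambda$, where $C,c>0$ are independent of $\mu$ and $\lambda$.
\end{lemma}

\begin{proof}
The Jacobian of $\mathsf T_\lambda$ with respect to $\nu$ is at least $C^{-1}e^{-2\vartheta\lambda b}$. The distance of two points is multiplied by at most $C(1+\lambda)e^{-\lambda\min(b,b')}$, where $b,b'$ are the values of the cutoff at them. With $m_t=\mu\{b>t\}\ge\kappa$, we obtain
\[
\Phi(\mathsf T_{\lambda*}\mu)\le\Phi(\mu)+2\lambda\int_0^1m_t(\vartheta-rm_t)\,dt+2r\log(1+\lambda)+C.
\]
The integrand is at most $\kappa(\vartheta-r\kappa)<0$.
\end{proof}

\subsection{}
We now apply these contractions to cycles and to the chains that they bound.

\begin{proof}[Proof of Theorem \ref{morse}(2)]
Take small discs $D_j=B_a(p_j)$ with disjoint doubles, and put
\[
\mathcal O^\pm=\bigcup_j\{\mu:\ \mu(D_j)>\theta_j/r\pm\delta\}.
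\]
For small $\delta$, both are unions of convex open sets with nerve $\mathsf K=\{I:\theta_I<r\}$. So $\mathcal O^+\subset\mathcal O^-$ is a homotopy equivalence.

We claim that $\Phi$ is bounded below off $\mathcal O^-$. Cut $\mu$ along circles about the $p_j$ with radii in $[a/2,a]$. Averaging over the radii shows that they can be chosen so that the interaction between different pieces is bounded. Each piece, of mass $m$, has $rm\le r<1$, and the piece at $p_j$ also has $rm\le\theta_j-r\delta$. So each contributes an amount bounded below, by the dual form of Troyanov's inequality \cite{Tr}. This proves the claim.

Thus there is a map $\widetilde H_*(\{\Phi<-R\})\to\widetilde H_*(\mathcal O^-)$. Given a compact family in $\mathcal O^+$, choose cutoffs $\chi_j$ on its parameter space with $\max_j\chi_j=1$, where $\chi_j$ is supported in $\{\mu(D_j)>\theta_j/r+\delta\}$. Contract at $p_j$ with strength $\lambda\chi_j$, and let $\lambda$ grow. The family stays in $\mathcal O^+$. By Lemma \ref{contract}, $\Phi$ rises by at most $nC$ and tends to $-\infty$ uniformly. Hence our map is onto.

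A class in its kernel is represented by a cycle of measures $\mu_v$ with $J(v)$ as negative as we wish. By $(*)$ and $r<1$, these measures concentrate near sets $\{p_j\}_{j\in I}$ with $\theta_I<r$. So the cycle lies in $\mathcal O^+$, and it bounds there. Contracting the bounding chain shows that the class is zero.

Finally, match $I$ with $I\cup\{1\}$ in $\mathsf K$. The unmatched faces are the sets listed in the theorem. They are maximal, because $\theta_1$ is the smallest angle. So they give a basis of $\widetilde H_*(\mathsf K)$, with $I$ in degree $|I|-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}(1)]
By (2) we may assume $r>1$. We show that $\widetilde H_i(\{\Phi<-R\})=0$ for $i\ne2k-1$. Then $\beta_{2k}=d(\theta)$. By \cite{CCL}, $d(\theta)$ is the sum of the coefficients of the powers $x^a$ with $a<r$ in $(1-x)^{2-2g-n}\prod_j(1-x^{\theta_j})$. As $\theta_j>r$, this sum is $\binom{k+2g+n-2}{k}$.

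Represent a class by a cycle of measures $\mu_v$, with $v$ smooth, in $\{\Phi<-R'\}$. The constants below do not depend on $R'$.

\textbf{Step 1: leaving the cone points.} Near $p_j$ write $|z|=e^{-t}$ with $t\ge0$. Push the measures forward by $t\mapsto t_s=(1-s)t+s\arctan t$, for $0\le s\le1$. The distance from a point at depth $t$ to any other point is multiplied by at most $Ce^{t-t_s}$. So $\Phi$ increases by at most
\[
C+\sum_j\int\big[-\log\partial_tt_s-2(\theta_j-r)(t-t_s)\big]\,d\mu .
\]
The integrand is bounded above because $\theta_j>r$; consider $s\le\frac12$ and $s\ge\frac12$ separately. The densities stay bounded, so this is a homotopy in $L^2(\nu)$. At $s=1$ the measures are supported in the compact surface $\Omega$ obtained by deleting the discs $\{t>\pi/2\}$.

Now move each $\mu$ linearly to the normalization of $1_\Omega e^{v_\mu}\nu$. By convexity of $\mathcal L(v_\mu,\cdot)$, the value of $\Phi$ stays at most $\Phi(\mu)$. By $(*)$, for large $R'$ the resulting cycle is weakly close to the set $\Omega_k$ of probability measures supported on at most $k$ points of $\Omega$.

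\textbf{Step 2: filling the cycle.} The set $\Omega_k$ is a compact polyhedron: realize $\Omega$ semialgebraically and embed $\Omega_k$ by finitely many moments. So it is a retract of a weak neighbourhood. Since $\Omega$ is homotopy equivalent to a bouquet of circles, $\widetilde H_i(\Omega_k)=0$ for $i\ne2k-1$ \cite[Section 3]{BDM}. Hence, for large $R'$, our cycle bounds in any prescribed weak neighbourhood of $\Omega_k$.

The bounding chain can be taken in $L^2(\nu)$. For this, apply the map $\mu\mapsto\sum_\alpha(\int\psi_\alpha\,d\mu)\mu_\alpha$, where $\{\psi_\alpha\}$ is a fine partition of unity and $\mu_\alpha$ is a smooth probability measure supported in $\operatorname{supp}\psi_\alpha\setminus P$. Then attach the linear homotopy along the boundary.

\textbf{Step 3: lowering the chain.} Fix $\kappa\in(1/r,1/k)$ and a radius $a$ with $10^{i+3}a$ small. By Step 2, we may assume that each measure of the chain gives mass more than $\kappa$ to some ball $B_a(x)$ with $x\in\Omega$. The chain is parametrized by a polyhedron of dimension $i+1$. Cover it by $i+2$ families of pairwise disjoint open sets, so fine that one centre $x$ works on each set. Choose cutoffs $\chi_j$ supported in the $j$-th family, with $\max_j\chi_j=1$.

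For $j=1,\dots,i+2$ in turn, contract at these centres with radius $10^ja$ and strength $\lambda\chi_j$. The earlier steps move points by less than $10^ja-a$ in total, so Lemma \ref{contract} applies at every step. As $\lambda$ grows, the boundary stays in $\{\Phi<-R'+C\}$, and the whole chain enters $\{\Phi<-R\}$. For $R'>R+C$ the class is therefore zero.
\end{proof}

\appendix
\section{Sheaves, o-minimality and $L^2$-Betti numbers}\label{app}

Sheaves have coefficients in a field containing $\C$, and complexes are locally bounded. \emph{Constructible} means $\R$-constructible. We write $D'\F=\RHom(\F,\C)$. The microsupport $\MS(\F)$ is the closure of the set of covectors $d\psi(y)$, with $\psi$ smooth, for which $(R\Gamma_{\{\psi\ge\psi(y)\}}\F)_y\ne0$. Along a smooth Lagrangian part of $\MS(\F)$, this complex for a transversal $\psi$ is the \emph{microstalk}. One calls $\F$ \emph{simple} if the microstalk has total dimension one.

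\medskip\noindent\textbf{Theorem B.} \cite[\S\S5.4, 7.5, 8.4]{KS}, \cite[Part 1]{Gu}
\emph{
\begin{enumerate}
\item A complex with finite dimensional stalks, whose microsupport lies in a closed conic subanalytic isotropic set, is constructible. Duals, tensor products, inverse images and proper direct images preserve constructibility.
\item If $f$ is proper on the support of $\F$, then each covector of $\MS(Rf_*\F)$ pulls back to a covector of $\MS(\F)$ at some point of the fibre. If $\MS(\F)$ annihilates the fibres of a submersion, then $\F$ is locally constant along them. If $\F_1$ is constructible and $\MS(\F_1)\cap\MS(\F_2)$ lies in the zero section, then $D'\F_1\otimes\F_2\cong\RHom(\F_1,\F_2)$, and its microsupport lies in $\MS(\F_2)-\MS(\F_1)$.
\item Let $\F$ be constructible, with microsupport contained, off the zero section, in a closed conic Lagrangian submanifold $\Lambda$. Then the microstalk is locally constant on $\Lambda$ up to shift. If $\F$ is simple, then $\mu hom(\F,\F)\cong\C_\Lambda$ off the zero section. In that case Sato's triangle identifies the cone of $D'\F\otimes\F\to\RHom(\F,\F)$ with the derived direct image of $\C_\Lambda$ on the base.
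\end{enumerate}}

\medskip\noindent\textbf{Theorem C.} \cite{Sp} \emph{The Pfaffian closure of the real field with restricted analytic functions is o-minimal. It defines the exponential function, and every $C^1$ function on a definable connected open set whose differential is definable.}\medskip

In any such structure one has $C^1$ cell decomposition, definable choice and triangulation \cite{vdD}.

\medskip\noindent\textbf{Theorem D.} \emph{For a complex local system $\mathcal W$ of finite rank on $M$, the von Neumann dimension of $H_p(M;\mathcal W\otimes\mathcal U(\Gamma))$ is $|\chi(M)|\operatorname{rank}\mathcal W$ if $p=N$, and is $0$ otherwise.}\medskip

For $\mathcal W=\C$ this follows from the work of Gromov \cite{Gr} and McMullen \cite{Mc}; see \cite[Appendix D]{Ki}. The general case follows from \cite[Theorem 1.1]{BJ}: over a sofic group, twisting by a representation multiplies $L^2$-Betti numbers by its dimension. The group $\Gamma$ is residually finite, hence sofic.

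\end{document}
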